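\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rk}{rk}

\title{Equidistribution of Top-Order Derivatives of Polynomials\\ and of Permanents of Prescribed Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of an odd prime $p$, and let $f$ be a homogeneous polynomial of degree $d$ over $\F_q$, in any number of variables, whose derivatives of order $d$ are not all zero. We prove that for independent uniform directions $v_1,\ldots,v_d$ and every $\eps>0$,
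\[
\frac12\sum_{x\in\F_q}\left|\Pr[\partial_{v_1}\cdots\partial_{v_d}f=x]-\frac1q\right|\le C_{q,\eps}\,d^{-1+\eps}.
\]
In characteristic $3$ the error is exponentially small. Hence the analytic rank of every polynomial over $\F_p$ tends to infinity with its degree, which is false for $p=2$. The example $f=z_1\cdots z_d$ is the recently proved uniformity of the permanent. As an application, we determine the limiting law of the permanent of a random $n\times n$ matrix of rank $r$, for every $r$. The permanent is zero when $(p-1)r<n$, is asymptotically a product of two independent uniform variables when $(p-1)r=n$, and is asymptotically uniform when $(p-1)r>n$. We also show that the permanent and the determinant of a uniform matrix are asymptotically independent.
\end{abstract}

\section{Introduction}\label{introduction}
Let $q$ be a power of a prime $p$. For a homogeneous polynomial $f\in\F_q[z_1,\ldots,z_r]$ of degree $d\ge1$, the top-order derivative of $f$ is the symmetric multilinear form
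\begin{equation}\label{definition}
D_f(v_1,\ldots,v_d)=\partial_{v_1}\cdots\partial_{v_d}f,\qquad v_1,\ldots,v_d\in\F_q^r,
\end{equation}
where $\partial_v$ is the formal derivative in the direction $v$. This form is nonzero exactly when some monomial of $f$ has all its exponents smaller than $p$. We then call $f$ \emph{admissible}. For independent uniform directions, put
\[
\bias(f)=\Pr[D_f(v_1,\ldots,v_{d-1},\,\cdot\,)\text{ is identically zero}].
\]
A nonzero linear function of $v_d$ is uniform on $\F_q$. Therefore $\E\,\psi(D_f)=\bias(f)$ for every nontrivial additive character $\psi$, and the total-variation distance between the law of $D_f$ and the uniform law is $(1-1/q)\bias(f)$.

The number $-\log_q\bias(f)$ is the analytic rank of Gowers and Wolf \cite{GW}. Over a prime field, $\bias(f)$ is the $2^d$th power of the Gowers $U^d$ norm of the phase of $f$. Work of Green and Tao, Janzer, and Mili\'cevi\'c shows that a polynomial or multilinear form of large bias can be expressed through a few forms of lower degree \cite{GT,Janzer,Milicevic}. Those theorems treat the degree as a constant. They do not say how large the bias can be when the degree is large.

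That question also arises in low-degree testing. The test of Alon, Kaufman, Krivelevich, Litsyn, and Ron checks that a Boolean function has degree less than $d$ by evaluating a random derivative of order $d$ \cite{AKKLR}. Its analysis by Bhattacharyya, Kopparty, Schoenebeck, Sudan, and Zuckerman implies that, over $\F_2$, the bias is bounded away from $1$ independently of $d$ \cite{BKSSZ}. Haramaty, Shpilka, and Sudan proved corresponding results for subspace tests over other fields \cite{HSS}.

Two examples show that the bias of a form of large order need not be small. In characteristic $2$, the top-order derivative of $z_1\cdots z_d$ is the determinant, whose bias is $1-\prod_{j=2}^d(1-q^{-j})$. In any characteristic, the symmetric form $\ell(v_1)\cdots\ell(v_d)$, with $\ell$ linear, vanishes with probability tending to $1$. A nonzero form of this second kind is not of the shape \eqref{definition} once $d\ge p$.

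In odd characteristic, the polynomial $z_1\cdots z_d$ gives the permanent. Its asymptotic uniformity was conjectured by Ghasemi, Gross, and Kopparty \cite{GGK}. After partial results of Hunter, Kwan, and Sauermann \cite{HKS26}, the conjecture was proved by Sun, Yang, and Zeng with error $O((\log d)/d)$ \cite{SYZ}, and an exponential error bound was obtained in \cite{Exp}. These results concern one polynomial in each degree. They do not cover $f=z_1^{p-1}\cdots z_r^{p-1}$, for instance. In that case $D_f$ is the permanent of Alon, Linial, and Meshulam, whose nonvanishing over $\F_p$ certifies that $(p-1)r$ vectors form an additive basis \cite{ALM,Keevash}.

Let $\beta_q(d)$ be the supremum of $\bias(f)$ over all admissible polynomials of degree $d$, in any number of variables. We consider the following extremal problem. We do not know of an earlier statement of it in this generality.

\begin{problem}\label{problem}
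Fix an odd prime power $q$. Does $\beta_q(d)$ tend to zero as $d\to\infty$?
\end{problem}

Our main result answers this affirmatively.

\begin{theorem}\label{main}
Let $q$ be a power of an odd prime $p$. For every $\eps>0$ there is a constant $C_{q,\eps}$ such that
\begin{equation}\label{mainbound}
\beta_q(d)\le C_{q,\eps}\,d^{-1+\eps}\qquad\text{for all }d\ge1.
\end{equation}
If $p=3$, then $\beta_q(d)\le C_q e^{-\kappa_q d}$ for some $C_q,\kappa_q>0$.
\end{theorem}

\begin{corollary}\label{gowers}
Let $p$ be an odd prime, and let $F\colon\F_p^r\to\F_p$ be a function whose reduced polynomial has degree exactly $d\ge1$. Then
\[
\bigl\|e^{2\pi iF/p}\bigr\|_{U^d}^{2^d}\le C_{p,\eps}\,d^{-1+\eps}.
\]
In particular, a random finite difference of $F$ of order $d$ is nonzero with probability $1-1/p-o(1)$ as $d\to\infty$, uniformly in $F$ and $r$.
\end{corollary}

Since Theorem~\ref{main} holds for every admissible polynomial, it applies to permanents of matrices of prescribed rank. Most of these ranks have probability $q^{-\Theta(n^2)}$ in the uniform model, so they cannot be treated by conditioning the estimates of \cite{SYZ,Exp}.

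\begin{theorem}\label{ranktheorem}
Let $q$ be a power of an odd prime $p$, and let $A$ be uniform among the $n\times n$ matrices of rank $r$ over $\F_q$.
\begin{enumerate}[(i)]
\item If $(p-1)r<n$, then $\per(A)=0$.
\item If $(p-1)r=n$, then $\per(A)$ is within total-variation distance $O_{q,\eps}(n^{-1+\eps})$ of the product of two independent uniform elements of $\F_q$.
\item If $(p-1)r>n$, then $\per(A)$ is within total-variation distance $O_{q,\eps}(n^{-1+\eps})$ of the uniform law.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{independence}
Let $q$ be odd and let $A\in\F_q^{n\times n}$ be uniform. Then $(\det(A),\per(A))$ is within total-variation distance $O_{q,\eps}(n^{-1+\eps})$ of $(\det(A),U)$, where $U$ is uniform on $\F_q$ and independent of $A$.
\end{corollary}

Part (i) of Theorem~\ref{ranktheorem} is elementary and is included to show where the transition occurs. When $p=3$, the errors in the last two statements are exponentially small.

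There are admissible polynomials of degree $d$ in $\lceil d/(p-1)\rceil$ variables. The event $v_1=0$ therefore gives $\beta_q(d)\ge q^{-\lceil d/(p-1)\rceil}$ for $d\ge2$. So in characteristic $3$ the least analytic rank in degree $d$ has order exactly $d$. For $p\ge5$ we obtain the lower bound $(1-o(1))\log_q d$ on this rank, and we do not determine its order of growth.

The proof takes place in the algebra where every linear form has $p$th power zero. There $\bias(f)$ is the probability that a fixed element is annihilated by a product of $d-1$ random linear forms. We study the same probability with $d-k$ forms, and call $k$ the level. We extend the collision inequality of Sun, Yang, and Zeng \cite{SYZ} from quadrics to hypersurfaces of degree $c<p$. The extension controls level $c-1$, provided that the $c$th powers of many linear forms annihilate the fixed element. The random factors themselves supply such forms only for $c=p-1$, which leaves the levels below $p-2$ uncontrolled. To go further, we confine groups of factors to independent subspaces. The estimate at level $c$ shows that all these groups have nonzero products, and a positive proportion of them supply the forms needed at level $c-1$. Repeating the construction within a level recovers the loss in the exponent.

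\medskip
Section~\ref{algebra} sets up the algebra and reduces the problem to one model. Section~\ref{collisions} proves the collision estimate and constructs the nilpotent linear forms. Section~\ref{iteration} descends through the levels and proves Theorem~\ref{main} and Corollary~\ref{gowers}. Section~\ref{permanents} contains the applications to permanents.

\section{Algebraic encoding and vanishing probabilities}\label{algebra}
From now on $q$ is a fixed power of an odd prime $p$, and implied constants may depend on $q$ and on any fixed exponents. For an $r$-dimensional vector space $V$ over $\F_q$, define
\[
R(V)=\operatorname{Sym}(V)/(v^p:v\in V).
\]
For every basis $x_1,\ldots,x_r$ of $V$, this is the graded algebra $\F_q[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p)$. Its degree-one part is $V$, whose elements we call linear forms. Its part of highest degree is spanned by the \emph{top monomial} $x_1^{p-1}\cdots x_r^{p-1}$. We write $\tau$ for the coefficient of this monomial in a fixed basis. We also have $R(V\oplus W)=R(V)\otimes R(W)$.

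The \emph{depth} of a nonzero homogeneous element $g$ is $(p-1)r-\deg g$. For any homogeneous $g$, let $\rk(g)$ be the rank of the linear map $v\mapsto vg$ on $V$. A uniform linear form annihilates $g$ with probability $q^{-\rk(g)}$.

\begin{lemma}\label{basic}
Let $g\in R(V)$ be nonzero and homogeneous of depth $d$.
\begin{enumerate}[(a)]
\item There is a monomial $h$ of degree $d$ with $\tau(gh)\ne0$. In particular, $g$ divides the top monomial.
\item If $1\le c\le\min(d,p-1)$, then $v^cg\ne0$ for some $v\in V$.
\item If linearly independent forms $x_1,\ldots,x_j$ each annihilate $g$, then $x_1^{p-1}\cdots x_j^{p-1}$ divides $g$. Consequently, $\rk(g)\ge d/(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a monomial $x^a$ occurring in $g$, and put $h=\prod_i x_i^{p-1-a_i}$. Every other monomial $x^b$ of the same degree has $b_i>a_i$ for some $i$, so $hx^b=0$. This proves (a).

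By (a), there are $v_1,\ldots,v_c\in V$ with $v_1\cdots v_cg\ne0$. Since $c!\ne0$ in $\F_q$, part (b) follows from the polarization identity
\[
c!\,v_1\cdots v_c=\sum_{S\subseteq\{1,\ldots,c\}}(-1)^{c-|S|}\Bigl(\sum_{i\in S}v_i\Bigr)^c.
\]

For (c), extend $x_1,\ldots,x_j$ to a basis. The equation $x_ig=0$ forces $x_i$ to have exponent $p-1$ in every monomial of $g$. Taking $j=r-\rk(g)$ gives $\deg g\ge(p-1)(r-\rk(g))$, which is the last assertion.
\end{proof}

For $g$ of depth $d$ and $0\le k<d$, define
\[
\gamma_k(g)=\Pr[gL_1\cdots L_{d-k}=0],
\]
where the $L_i$ are independent and uniform in $V$. Put $\gamma_k(g)=0$ for $k\ge d$. When $\dim V=m$ and $g=1$, we use the notation
\[
\gamma_{m,k}=\Pr[L_1\cdots L_{(p-1)m-k}=0].
\]

\begin{lemma}\label{encoding}
The supremum of $\gamma_1(g)$, over all spaces $V$ and all nonzero homogeneous $g\in R(V)$ of depth $d$, equals $\beta_q(d)$.
\end{lemma}

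\begin{proof}
Let $f=\sum_a f_az^a$ be homogeneous of degree $d$, and let $x_1,\ldots,x_r$ be the standard basis of $V=\F_q^r$. With $a!=\prod_i a_i!$, define
\[
g_f=\sum_{a\in\{0,\ldots,p-1\}^r}a!\,f_a\prod_{i=1}^r x_i^{p-1-a_i}.
\]
Then
\begin{equation}\label{encodingidentity}
D_f(v_1,\ldots,v_d)=\tau(g_fv_1\cdots v_d).
\end{equation}
Indeed, by multilinearity we may assume that the arguments are basis vectors, with $x_i$ occurring $a_i$ times. Both sides equal $a!f_a$ if every $a_i<p$, and both vanish otherwise. As $f$ ranges over the admissible polynomials, $g_f$ ranges over all nonzero homogeneous elements of depth $d$. Finally, \eqref{encodingidentity} and Lemma~\ref{basic}(a) give $\bias(f)=\gamma_1(g_f)$.
\end{proof}

The next lemma is a form of the monotonicity of analytic rank under restriction, proved by Lovett \cite{Lovett}.

\begin{lemma}\label{restriction}
Let $T$ be a multilinear map from $V^n$ to a vector space, and let $W_1,\ldots,W_n$ be subspaces of $V$. The probability that $T$ vanishes at a uniform point of $V^n$ is at most the probability that it vanishes at a uniform point of $W_1\times\cdots\times W_n$.
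\end{lemma}

\begin{proof}
Restrict one argument at a time. When the others are fixed, the values of the $i$th argument at which $T$ vanishes form a subspace $Z$, and $|Z\cap W_i|/|W_i|=|Z|/|Z+W_i|\ge|Z|/|V|$.
\end{proof}

We use the constants
\begin{equation}\label{constants}
\lambda=q^{-1/(p-1)},\qquad K=\frac1{1-\lambda},\qquad \theta=\frac{p-1}{q},\qquad \rho=\theta+(1-\theta)\lambda.
\end{equation}
Each of $\lambda,\theta,\rho$ lies strictly between $0$ and $1$. The following bound for large levels is the analogue of \cite[Corollary~2.4]{HKS26} in this algebra.

\begin{lemma}\label{tail}
For every nonzero homogeneous $g$ and every $k\ge0$, one has $\gamma_k(g)\le K\lambda^k$.
\end{lemma}

\begin{proof}
Multiply in the random forms one at a time. By Lemma~\ref{basic}(c), a nonzero partial product of depth $j$ is annihilated by the next form with probability at most $\lambda^j$. Sum over $j>k$.
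\end{proof}

We can now remove the dependence on $g$.

\begin{lemma}\label{reduction}
If $d\ge p-1$ and $m=\lfloor d/(p-1)\rfloor$, then $\beta_q(d)\le Kq^{-m}+\gamma_{m,1}$.
\end{lemma}

\begin{proof}
Let $g$ have depth $d$, and expose $G=gL_1\cdots L_{d-(p-1)m}$. By Lemma~\ref{tail}, $G=0$ with probability at most $Kq^{-m}$.

Suppose that $G\ne0$, so that it has depth $(p-1)m$. Applying Lemma~\ref{basic}(b) $m$ times gives $w_1,\ldots,w_m\in V$ with $Gw_1^{p-1}\cdots w_m^{p-1}\ne0$. These forms are linearly independent, because the span of $w_1,\ldots,w_{j-1}$ annihilates $w_1^{p-1}\cdots w_{j-1}^{p-1}$. Let $W$ be their span. Every nonzero homogeneous $h\in R(W)$ divides the top monomial of $R(W)$, and hence satisfies $Gh\ne0$.

By Lemma~\ref{restriction}, we may restrict the remaining $(p-1)m-1$ forms to $W$. Their product then annihilates $G$ only if it is zero, an event of probability $\gamma_{m,1}$. The result follows from Lemma~\ref{encoding}.
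\end{proof}

We shall need two standard zero counts \cite[Chapter~6]{LN}. A nonzero polynomial of degree $c$ on $\F_q^s$ has at most $cq^{s-1}$ zeros. Warning's second theorem states that if $s>c$ and the polynomial has a zero, then it has at least $q^{s-c}$ zeros.

\section{Collisions and nilpotent linear forms}\label{collisions}
Fix an integer $c$ with $2\le c\le p-1$ and a real number $M>0$. We define recursively a class of elements to which a collision estimate can be applied repeatedly. Every nonzero homogeneous element is \emph{$(c,M)$-rich of order $0$}. For $t\ge1$, a nonzero homogeneous $g$ is \emph{$(c,M)$-rich of order $t$} if there is a set $Y\subseteq V$ with $|Y|\ge M$ such that
\begin{itemize}
\item $y^cg=0$ for every $y\in Y$;
\item $(y-y')g$ is $(c,M)$-rich of order $t-1$ for all distinct $y,y'\in Y$.
\end{itemize}
By induction, richness of order $t$ implies richness of order $t-1$.

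Inequality \eqref{pointwise} below and its iteration adapt the argument of \cite[Sections~3 and~4]{SYZ}, which treats the generators of the square-zero algebra. We allow an arbitrary fixed factor in the induction, in the same way that fixed rows are allowed in \cite{HKS25}.

\begin{lemma}\label{collision}
If $g$ is $(c,M)$-rich of order $t$ and $k\ge c-1$, then
\begin{equation}\label{collisionbound}
\gamma_k(g)\le\frac tM+K\lambda^k\rho^t.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ is Lemma~\ref{tail}. Let $t\ge1$, let $Y$ be as in the definition, and let $d$ be the depth of $g$. We may assume that $k<d$. Put $G=gL_1\cdots L_{d-k-1}$, so that
\[
\gamma_k(g)=\E\,q^{-\rk(G)}\qquad\text{and}\qquad\Pr[G=0]=\gamma_{k+1}(g).
\]
Let $P(G)$ be the proportion of pairs $(y,y')\in Y^2$ for which $(y-y')G=0$.

Suppose that $G\ne0$. Its depth is $k+1\ge c$. By Lemma~\ref{basic}(a) and (b), there is a monomial $h$ of degree $k+1-c$ such that the function $u(v)=\tau(v^cGh)$ is not identically zero on $V$. If $wG=0$, then $u(v+w)=u(v)$, since $w$ divides $(v+w)^c-v^c$. Thus $u$ is a nonzero polynomial of degree $c$ on the quotient
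\[
U=V/\{w\in V:wG=0\},
\]
which has dimension $\rk(G)$. It has at most $\theta q^{\rk(G)}$ zeros there. The image of every $y\in Y$ is one of these zeros, because $y^cG=0$. The Cauchy--Schwarz inequality now gives $P(G)\ge1/(\theta q^{\rk(G)})$.

If $G=0$, then $\rk(G)=0$ and $P(G)=1$. In both cases,
\begin{equation}\label{pointwise}
q^{-\rk(G)}\le\theta P(G)+(1-\theta)\mathbf 1_{\{G=0\}}.
\end{equation}

For distinct $y,y'\in Y$, the element $(y-y')g$ is nonzero of depth $d-1$. Hence $\Pr[(y-y')G=0]=\gamma_k((y-y')g)$. The diagonal pairs contribute at most $1/M$ to $P(G)$. We take expectations in \eqref{pointwise}, and apply the induction hypothesis to $(y-y')g$ at level $k$ and to $g$ at level $k+1$. This gives
\[
\gamma_k(g)\le\theta\left(\frac1M+\frac{t-1}M+K\lambda^k\rho^{t-1}\right)
+(1-\theta)\left(\frac{t-1}M+K\lambda^{k+1}\rho^{t-1}\right).
\]
By the definition of $\rho$ in \eqref{constants}, this implies \eqref{collisionbound}.
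\end{proof}

Rich elements will be assembled from blocks. For a homogeneous $g\in R(W)$, let $b_c(g)$ be the largest size of a set $Y\subseteq W$ such that $y^cg=0$ for all $y\in Y$ and the elements $yg$, $y\in Y$, are nonzero and distinct.

\begin{lemma}\label{blocks}
Let $V=W_0\oplus W_1\oplus\cdots\oplus W_N$, and let $g_j\in R(W_j)$ be nonzero and homogeneous for $0\le j\le N$. Suppose that $b_c(g_j)\ge B>0$ for $1\le j\le N$. Then $g=g_0g_1\cdots g_N$ is $(c,M)$-rich of order $t$ whenever $0<M\le(N-2t)B$.
\end{lemma}

\begin{proof}
The element $g$ is a tensor product of nonzero elements, so the case $t=0$ holds. Let $t\ge1$. For $1\le j\le N$, choose $Y_j\subseteq W_j$ attaining $b_c(g_j)$. These sets consist of nonzero vectors and are therefore disjoint. Their union $Y$ has at least $NB\ge M$ elements, and $y^cg=0$ for all $y\in Y$.

If $y,y'$ are distinct elements of the same set $Y_j$, then $(y-y')g_j\ne0$. If $y\in Y_i$ and $y'\in Y_j$ with $i\ne j$, then
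\[
(y-y')g_ig_j=(yg_i)\otimes g_j-g_i\otimes(y'g_j)\ne0,
\]
because the two terms are nonzero and have different bidegrees. In either case, absorb the one or two affected summands into $W_0$. This expresses $(y-y')g$ as in the lemma, with $N'\ge N-2$ in place of $N$. Since $(N'-2(t-1))B\ge M$, induction on $t$ completes the proof.
\end{proof}

It remains to show that a random product of depth $c$ makes a useful block. Part (a) of the next lemma needs information only at level $c$, and starts the descent. Part (b) turns an estimate at level $c-1$ into a larger supply of nilpotent forms.

\begin{lemma}\label{supply}
Let $2\le c\le p-2$ and $\dim W=s\ge2$. Let $g$ be the product of $(p-1)s-c$ independent uniform forms in $W$.
\begin{enumerate}[(a)]
\item If $\gamma_{s,c}\le1/(2q)$, then $b_c(g)\ge1$ with probability at least $1/(3q)$.
\item With probability at least $1/2$, one has $b_c(g)\ge q^{-c}/(2\gamma_{s,c-1})-1$.
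\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $g=GL$, where $L$ is the last factor. Since $\E\,q^{-\rk(G)}=\gamma_{s,c}$, Markov's inequality shows that $\rk(G)\ge2$ with probability at least $1/2$. Fix such a $G$. It has depth $c+1$.

We first find $y\in W$ with $\rk(yG)\ge2$. Choose $y_1,y_2$ such that $h_1=y_1G$ and $h_2=y_2G$ are linearly independent. Both have depth $c\ge2$, so both have positive rank. We may assume that both have rank $1$. Let $H_i$ be the hyperplane of $W$ annihilating $h_i$. By Lemma~\ref{basic}(c), the elements of a given degree annihilated by a given hyperplane form a space of dimension at most one. Hence $H_1\ne H_2$.

The line $Wh_i$ is spanned by an element of depth $c-1\ge1$ and is annihilated by $H_i$. If the two lines coincided, this element would be annihilated by $H_1+H_2=W$, contrary to Lemma~\ref{basic}(c). So the lines are distinct, and $v(h_1+h_2)=0$ exactly when $v\in H_1\cap H_2$. Thus $y=y_1+y_2$ has the required property.

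The element $Ly^cG$ lies in the one-dimensional top degree of $R(W)$, so it vanishes with probability at least $1/q$. On the other hand, $LyG=0$ with probability at most $q^{-2}$. With probability at least $q^{-1}-q^{-2}\ge2/(3q)$, we therefore have $y^cg=0$ and $yg\ne0$. This proves (a).

For (b), we claim that always
\begin{equation}\label{warning}
b_c(g)\ge q^{\rk(g)-c}-1.
\end{equation}
This is trivial if $\rk(g)\le c$. Otherwise, $v\mapsto\tau(v^cg)$ is a homogeneous polynomial of degree $c$ on $W/\{w:wg=0\}$. By Warning's second theorem it has at least $q^{\rk(g)-c}$ zeros. Choose a representative of each nonzero zero. Since $v^cg$ has top degree, these representatives satisfy $v^cg=0$, and \eqref{warning} follows. Finally, $\E\,q^{-\rk(g)}=\gamma_{s,c-1}>0$, so Markov's inequality gives $q^{\rk(g)}\ge1/(2\gamma_{s,c-1})$ with probability at least $1/2$.
\end{proof}

\section{Descent and completion of the proof}\label{iteration}
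We now combine the three lemmas of Section~\ref{collisions}, beginning at level $p-2$ and ending at level $1$.

\begin{proposition}\label{descent}
For $1\le k\le p-2$ and every $\eps>0$, one has $\gamma_{m,k}=O(m^{-1+\eps})$.
\end{proposition}

\begin{proof}
Let $\mathcal A_k$ be the set of $\alpha\in[0,1)$ for which $\gamma_{m,k}=O(m^{-\alpha})$ as $m\to\infty$. It contains $0$. We prove by downward induction on $k$ that $\alpha_k=\sup\mathcal A_k$ equals $1$. Throughout, $m$ is sufficiently large and
\[
t=\left\lceil\frac{\log m}{\log(1/\rho)}\right\rceil,\qquad\text{so that}\qquad\rho^t\le\frac1m.
\]

First let $k=p-2$. Put $N=\lfloor m/2\rfloor$ and expose $L_1,\ldots,L_N$. They are linearly dependent with probability at most $q^{N-m}$. If they are independent, take $W_j=\F_qL_j$ and $g_j=L_j$, and take $g_0=1$ on a complementary subspace. We have $L_j^p=0$ and, since $p$ is odd, $L_j^2\ne0$. Hence $b_{p-1}(g_j)\ge1$. By Lemma~\ref{blocks}, the exposed product is $(p-1,N-2t)$-rich of order $t$. Lemma~\ref{collision} gives
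\[
\gamma_{m,p-2}\le q^{N-m}+\frac{t}{N-2t}+\frac Km=O\!\left(\frac{\log m}{m}\right).
\]
Thus $\alpha_{p-2}=1$.

Now let $2\le c\le p-2$, suppose that $\alpha_c=1$, and fix $\alpha\in\mathcal A_{c-1}$. There is $\eta>0$ such that, for all large $s$, the random product $g$ in Lemma~\ref{supply} satisfies
\begin{equation}\label{goodblock}
\Pr[b_c(g)\ge\eta s^\alpha]\ge\eta.
\end{equation}
For $\alpha=0$ this follows from part (a) of that lemma, since $\gamma_{s,c}\to0$. For $\alpha>0$ it follows from part (b). Put
\[
N=\bigl\lfloor m^{(1-\alpha)/(3-\alpha)}\bigr\rfloor,\qquad
s=\bigl\lfloor m^{2/(3-\alpha)}\bigr\rfloor,\qquad
\alpha'=\frac{1+\alpha}{3-\alpha}.
\]
Then $Ns\le m$, and both $s/N$ and $Ns^\alpha$ have order $m^{\alpha'}$.

Write $V=W_0\oplus W_1\oplus\cdots\oplus W_N$, where $\dim V=m$ and $\dim W_j=s$ for $j\ge1$. The definition of $\gamma_{m,c-1}$ involves $(p-1)m-c+1$ forms. For each $j\ge1$, restrict a separate group of $(p-1)s-c$ of them to $W_j$. There are enough forms to do so, and by Lemma~\ref{restriction} the vanishing probability does not decrease. Expose the products $g_1,\ldots,g_N$ of these groups. They are independent, and the probability that some $g_j$ is zero is at most $N\gamma_{s,c}$.

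Call $j$ good if $b_c(g_j)\ge\eta s^\alpha$. By \eqref{goodblock} and Chernoff's inequality, there are fewer than $\eta N/2$ good indices with probability at most $e^{-\eta N/8}$. Suppose that every $g_j$ is nonzero and that at least $\eta N/2$ indices are good. Absorb the other blocks into $W_0$. Since $\alpha<1$, we have $2t\le\eta N/4$ for large $m$. Lemma~\ref{blocks} then shows that $g_1\cdots g_N$ is $(c,M)$-rich of order $t$, with $M=\eta^2Ns^\alpha/4$.

The unexposed forms are uniform in $V$, and their number is the depth of $g_1\cdots g_N$ minus $c-1$. Lemma~\ref{collision} therefore yields
\[
\gamma_{m,c-1}\le N\gamma_{s,c}+e^{-\eta N/8}+\frac{4t}{\eta^2Ns^\alpha}+\frac Km.
\]
As $\alpha_c=1$, the right-hand side is $O(m^{-\alpha'+\eps})$ for every $\eps>0$. Hence $\alpha_{c-1}\ge(1+\alpha)/(3-\alpha)$. Taking the supremum over $\alpha\in\mathcal A_{c-1}$ gives
\[
\alpha_{c-1}\ge\frac{1+\alpha_{c-1}}{3-\alpha_{c-1}}.
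\]
This is equivalent to $(1-\alpha_{c-1})^2\le0$, so $\alpha_{c-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bound \eqref{mainbound} follows from Lemma~\ref{reduction} and the case $k=1$ of Proposition~\ref{descent}.

For the second assertion we use the main theorem of \cite{Exp}. It states that there is an absolute constant $C$ such that, for odd $q$ and uniform $B\in\F_q^{k\times k}$,
\[
\Pr[\per(B)=0]\le\frac1q+C\sigma^k,\qquad\sigma=\frac1{\sqrt q}+\frac1{2q}<1.
\]
It follows that $\bias(z_1\cdots z_k)\le2C\sigma^k$.

Let $p=3$, $\dim V=m\ge2$ and $k=\lfloor m/2\rfloor$. Expose $g=L_1\cdots L_{2m-k}$. This product is zero with probability at most $K\lambda^k$. By a union bound over hyperplanes, its factors fail to span $V$ with probability at most $q^{k-m}$.

If neither event occurs, choose a basis $x_1,\ldots,x_m$ among the factors. Then $x_i^2g=0$ for every $i$, and all exponents in the monomials of $g$ are $1$ or $2$. Choose one such monomial, and let $T$ be the set of its $k$ indices with exponent $1$. As in Lemma~\ref{basic}(a), we have $g\prod_{i\in T}x_i\ne0$.

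Restrict the remaining $k-1$ forms to the span of the $x_i$ with $i\in T$. For $v_1,\ldots,v_k$ in this span, with coefficient matrix $B$, we have
\[
gv_1\cdots v_k=\per(B)\,g\prod_{i\in T}x_i.
\]
So if $gv_1\cdots v_{k-1}=0$, then $\per(B)$ vanishes for every choice of its last row. Lemma~\ref{restriction} now gives
\[
\gamma_{m,1}\le K\lambda^k+q^{k-m}+2C\sigma^k.
\]
Together with Lemma~\ref{reduction}, this proves the exponential bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gowers}]
Let $f$ be the part of degree $d$ of the reduced polynomial of $F$. All its exponents are smaller than $p$, so it is admissible. Write $\Delta_vF(z)=F(z+v)-F(z)$. On polynomials, $\Delta_v$ and $\partial_v$ lower the degree by at least one, and their difference lowers it by at least two. Hence $\Delta_{v_1}\cdots\Delta_{v_d}F=D_f(v_1,\ldots,v_d)$. By the definition of the Gowers norm,
\[
\bigl\|e^{2\pi iF/p}\bigr\|_{U^d}^{2^d}=\E\,e^{2\pi iD_f(v_1,\ldots,v_d)/p}=\bias(f).
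\]
The finite difference is nonzero with probability $(1-1/p)(1-\bias(f))$. Both assertions follow from Theorem~\ref{main}.
\end{proof}

\section{Permanents, rank, and determinant}\label{permanents}
Put $\delta_n=\sup_{d\ge n}\beta_q(d)+(n+1)^2q^{-n/2}$. We prove both applications with error $O(\delta_n)$, which is sufficient by Theorem~\ref{main}. Let $\psi$ be any nontrivial additive character of $\F_q$.

\begin{proof}[Proof of Theorem~\ref{ranktheorem}]
Let $X$ and $Y$ be independent uniform $n\times r$ matrices, with rows $u_i$ and $w_i$. Let $\mathcal E$ be the event that both have rank $r$. Then $\Pr[\mathcal E]\ge\prod_{j\ge1}(1-3^{-j})^2\ge1/4$. Conditional on $\mathcal E$, the matrix $XY^{\mathsf T}$ has rank $r$, and its law is invariant under invertible row and column operations. It therefore has the law of $A$.

The product rule gives the standard formula for a permanent of low rank (see \cite{Barvinok}):
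\begin{equation}\label{lowrank}
\per(XY^{\mathsf T})=D_{f_Y}(u_1,\ldots,u_n),\qquad f_Y(z)=\prod_{j=1}^n\langle w_j,z\rangle.
\end{equation}
The polynomial $f_Y$ is admissible exactly when $w_1\cdots w_n\ne0$ in $R(\F_q^r)$. If $(p-1)r<n$, this never happens, which proves (i).

Suppose that $(p-1)r=n$. Equations \eqref{encodingidentity} and \eqref{lowrank}, together with $(p-1)!=-1$ in $\F_q$, give
\[
\per(XY^{\mathsf T})=(-1)^r\,\tau(u_1\cdots u_n)\,\tau(w_1\cdots w_n).
\]
The last two factors are independent, and each is within distance $\gamma_{r,1}\le\beta_q(n)$ of the uniform law. Also $\Pr[\mathcal E^{\mathrm c}]\le2q^{r-n}\le2q^{-n/2}$. This proves (ii).

For (iii), let $\phi(r')$ denote $\E\,\psi(\per(XY^{\mathsf T}))$ when $X$ and $Y$ are uniform with $r'$ columns and there is no conditioning. If $(p-1)r'>n$, then $f_Y$ fails to be admissible with probability at most $\gamma_{r',1}\le\beta_q((p-1)r')$. Conditioning on $Y$ in \eqref{lowrank} gives
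\begin{equation}\label{unconditioned}
|\phi(r')|\le2\delta_n\qquad\text{whenever }(p-1)r'>n.
\end{equation}

To impose $\mathcal E$, we use M\"obius inversion on the lattice of subspaces of $\F_q^r$. The indicator that $u_1,\ldots,u_n$ span $\F_q^r$ equals
\[
\sum_{U}(-1)^jq^{\binom j2}\,\mathbf 1_{\{u_1,\ldots,u_n\in U\}},\qquad j=\operatorname{codim}U.
\]
There are at most $4q^{j(r-j)}$ subspaces of codimension $j$, and each contains all the $u_i$ with probability $q^{-jn}$. Let $\omega_j$ be the sum of the absolute expectations of the terms of codimension $j$. Then $\omega_0=1$ and
\[
\omega_j\le4q^{-j(n-r)-j(j+1)/2}\le4q^{-(n-r)-j}\qquad(j\ge1).
\]
In particular, $\sum_j\omega_j\le3$.

Expand $\E[\mathbf 1_{\mathcal E}\,\psi(\per(XY^{\mathsf T}))]$ in this way for both $X$ and $Y$. Consider the term in which the rows of $X$ and $Y$ lie in subspaces $U$ and $U'$ of codimensions $j$ and $j'$. The standard pairing on $U\times U'$ has some rank $r'\ge r-j-j'$. After bases of $U$ and $U'$ are chosen to diagonalize this pairing, the conditional expectation of $\psi(\per(XY^{\mathsf T}))$ is seen to be $\phi(r')$.

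By \eqref{unconditioned}, the terms with $(p-1)r'>n$ contribute at most $18\delta_n$ in total. In every other term, $r'<r$ and $r'\le n/2$, so $j+j'\ge\max(1,r-n/2)$. For such a pair,
\[
\omega_j\omega_{j'}\le16q^{-(n-r)-j-j'}\le16q^{-n/2}.
\]
There are at most $(n+1)^2$ pairs $(j,j')$, so these terms contribute at most $16\delta_n$. Dividing by $\Pr[\mathcal E]$ gives $|\E\,\psi(\per(A))|=O(\delta_n)$. Fourier inversion on $\F_q$ proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{independence}]
Assume that $n\ge2$. By Fourier inversion on $\F_q^2$, it suffices to bound $\E\,\psi(T)$ for $T=a\per+b\det$ with $a\ne0$, since the two laws have the same Fourier coefficients when $a=0$.

The form $T$ is multilinear in the rows. Thus $\E\,\psi(T)$ is the probability that the first $n-1$ rows make $T$ vanish identically in the last row. Let $H$ be the hyperplane on which the last two coordinates agree. By Lemma~\ref{restriction}, this probability does not decrease when the first $n-1$ rows are restricted to $H$. Nor does it decrease when we then require vanishing only for last rows in $H$.

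On $H^n$ the determinant is zero, while the permanent is $D_f$ for $f=z_1\cdots z_{n-2}z_{n-1}^2$. This polynomial is admissible because $p$ is odd. Therefore $0\le\E\,\psi(T)\le\beta_q(n)$, as required.
\end{proof}

\end{document}
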